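\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the theorems of Cartwright and Leont'ev\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all sets in $\C^n$ which determine the growth of entire functions below a given indicator. This yields a description of all sets of exponents such that every function holomorphic in a given bounded convex domain is the sum of an absolutely convergent Dirichlet series. The least possible density of exponents is given by the Monge--Amp\`ere measure of the support function. It is attained by a subset of every admissible set, and by random sets.
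\end{abstract}

\section{Cartwright's and Leont'ev's Theorems}

\subsection{Cartwright's Theorem}

By a theorem of Cartwright, an entire function of exponential type less than $\pi$ cannot be bounded on $\Z$ without being bounded on $\R$. Blank and Ulanovskii found all sets that can replace $\Z$:

\begin{theorem}[\cite{bu}]\label{tbu} Boundedness on $\La\subset\R$ implies boundedness on $\R$ for all entire functions of exponential type less than $\sigma$ precisely when $\La$ has a separated subset of lower uniform density at least $\sigma/\pi$.
\end{theorem}

They also raised the question of other classes of entire functions (\cite{bu}, Remark 2). We consider the complex form of the problem: which sets $\La\subset\C^n$ control the growth of a function in the whole space?

Let $B_r=\{z\in\C^n:|z|\le r\}$. Throughout, $\rho>0$ and $H$ is a continuous plurisubharmonic (psh) function on $\C^n$ such that
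$$
H(tz)=t^\rho H(z)\quad (t>0),\qquad h_1|z|^\rho\le H(z)\le h_2|z|^\rho,\quad h_1>0.
$$
Neither smoothness nor strict plurisubharmonicity is assumed. Set
$$
\|f\|_{a,\La}:=\sup_{\La}|f|e^{-aH},\qquad \tau(f,\La):=\inf\{a>0:\|f\|_{a,\La}<\infty\}.
$$
We omit $\La$ when $\La=\C^n$, and omit $a$ when $a=1$. Let $E_{<H}$ be the class of entire functions with $\tau(f)<1$. The classes of type less than $\sigma$ studied in \cite{bu} correspond to $n=1$ and $H=\sigma|z|^\rho$ with integer $\rho$. The next notion goes back to Iyer \cite{iy}.

\begin{definition} A set $\La\subset\C^n$ is an effective set (ES) for $E_{<H}$ if $\tau(f,\La)=\tau(f)$ for every $f\in E_{<H}$.
\end{definition}

List the monomials $e_1,e_2,\dots$ in order of non-decreasing degree. The first $N_k=\binom{n+k}{n}$ of them span the space $\PP_k$ of polynomials of degree $\le k$. For a collection $X$ of $N_k$ points $x_j$ put
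$$
W(X):=|\det (e_i(x_j))|\,e^{-\sum_j H(x_j)},\qquad W_k(\La):=\sup_{X\subset\La,\ \#X=N_k}W(X).
$$

We prove

\begin{theorem}\label{tmain} A set $\La\subset\C^n$ is an ES for $E_{<H}$ if and only if
\begin{equation}\label{det}
\lim_{k\to\infty}\left(\frac{W_k(\La)}{W_k(\C^n)}\right)^{1/k^{n+1}}=1.
\end{equation}
\end{theorem}

The role of the number $\sigma/\pi$ in Theorem \ref{tbu} passes to the measure
$$
\mu:=\frac1{n!}(dd^cH)^n,\qquad dd^c=\frac i\pi\partial\bar\partial .
$$
It satisfies $\mu(rE)=r^{n\rho}\mu(E)$. For $n=1$ it equals $\Delta H/2\pi$. We say that $\La$ has {\it density at least} $\mu$ if
$$
\liminf_{r\to\infty}\frac{\#(\La\cap rU)}{r^{n\rho}}\ge\mu(U)\quad\mbox{for every open } U\subset\C^n.
$$
If in addition $\#(\La\cap B_r)\sim\mu(B_r)$ as $r\to\infty$, we say that $\La$ has {\it density} $\mu$.

\begin{theorem}\label{tden} Every ES for $E_{<H}$ has density at least $\mu$, and contains an ES of density $\mu$.
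\end{theorem}

\subsection{Leont'ev's Theorem}

Let $D\subset\C^n$ be a bounded convex domain containing the origin. We call $\La$ a {\it representing set} for $D$ if every function holomorphic in $D$ can be written as
$$
\sum_{\lambda\in\La}c_\lambda e^{\lambda\cdot w},\qquad \lambda\cdot w=\lambda_1w_1+\dots+\lambda_nw_n,
$$
with absolute convergence at each $w\in D$. (The exponentials are then said to form an absolutely representing system.) The basic result on such sets is

\begin{theorem}[Leont'ev \cite{le}] A bounded convex domain in $\C$ of perimeter $P$ has a representing set with $\#(\La\cap B_r)\sim Pr/2\pi$.
\end{theorem}

Leont'ev's exponents are the zeros of an entire function of regular growth. For $n\ge2$ zeros are not isolated, and a different method is needed. We obtain

\begin{theorem}\label{tleo} Let $n\geq1$ and $H(z)=\sup_{w\in D}\Re (z\cdot w)$. A set $\La$ is representing for $D$ if and only if it satisfies (\ref{det}). Every such set satisfies
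$$
\liminf_{r\to\infty}\frac{\#(\La\cap B_r)}{r^n}\ge\frac1{n!}\int_{B_1}(dd^cH)^n,
$$
and contains a representing subset for which the limit exists and equality holds.
\end{theorem}

Since $\C^n$ itself satisfies (\ref{det}), the bound is attained for every $D$. Up to normalization, the constant is Kazarnovskii's pseudovolume of $D$, see \cite{ka}. It equals $P/2\pi$ in the plane, and $1/n!$ for the unit ball.

Representing sets and the dual sufficient sets of Ehrenpreis \cite{eh} have a large literature, see \cite{le}, \cite{ko}, \cite{av}. In the plane, geometric criteria were given by Abanin \cite{ab2}. In several variables, sufficient conditions and constructions were given by Schneider \cite{sc} and Sekerin \cite{se}, among others. For $n\ge2$ we know of no earlier criterion in terms of the points of $\La$, and of no determination of the least density.

Our proofs reduce the problem to weighted polynomials. The density statements then rest on the theorem of Berman, Boucksom and Witt Nystr\"om on Fekete points \cite{bbw}.

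\section{Sampling Sets and Effective Sets for $E_{<H}$}

\begin{definition} A set $\La$ is a sampling set (SS) for $E_{<H}$ if for every $a\in(0,1)$ there are $b<1$ and $K$ such that
\begin{equation}\label{ss}
\|f\|_b\le K\|f\|_{a,\La}\quad\mbox{for all } f\in E_{<H}.
\end{equation}
\end{definition}

These sets are also called weakly sufficient \cite{sc}. Define the sampling bound for polynomials by
$$
K_k(\La):=\sup_{0\ne p\in\PP_k}\|p\|/\|p\|_\La\in[1,\infty].
$$

\begin{theorem}\label{teq} The following are equivalent:

(i) $\La$ is an ES for $E_{<H}$;

(ii) $\La$ is an SS for $E_{<H}$;

(iii) $\log K_k(\La)=o(k)$ as $k\to\infty$;

(iv) $\La$ satisfies (\ref{det}).

\noindent For $H$ as in Theorem \ref{tleo}, they are also equivalent to

(v) $\La$ is a representing set for $D$.
\end{theorem}

The relations between (i), (ii) and (v) are known, see \cite{ko} and \cite{ab1}; we include short proofs. The new part is their equivalence with (iii) and (iv). Theorem \ref{teq} contains Theorem \ref{tmain}, and together with Theorem \ref{tden} it gives Theorem \ref{tleo}. It also gives a conclusion of Cartwright's type:

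\begin{corollary} If $f\in E_{<H}$ is bounded on an ES, then $f$ is constant.
\end{corollary}

Indeed, $\tau(f)=0$, so (\ref{ss}) applies to all powers $f^m$. Taking $m$-th roots, we get $|f|\le\sup_\La|f|$ everywhere.

How far is the density condition from being sufficient? In the plane, one only has to exclude clustering. Call a locally finite set $\La\subset\C$ {\it weakly separated} if
\begin{equation}\label{sep}
\lim_{\eps\to0}\limsup_{r\to\infty}\frac1{r^{2\rho}}\sum_{\lambda,\lambda'\in\La\cap B_r,\ \lambda\ne\lambda'}\log^+\frac{\eps r}{|\lambda-\lambda'|}=0.
\end{equation}
This is an averaged form of the classical requirement that the condensation index vanish.

\begin{theorem}\label{tplane} A set $\La\subset\C$ is an ES for $E_{<H}$ if and only if it contains a weakly separated subset of density at least $\mu$.
\end{theorem}

This statement is parallel to Theorem \ref{tbu}. It is close to the planar results of \cite{le} and \cite{ab2} and may overlap with them, so we claim no priority for it.

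For $n\ge2$, separation and density are not enough. Take $H=|z|^2$ on $\C^2$ and $\La=2\Z[i]\times\eps\Z[i]$. The density is as large as we please, yet the Weierstrass function $\sigma(z_1/2)$ vanishes on $\La$ and has $\tau=\pi/8$. The next result shows that a small random displacement removes all obstructions of this kind.

\begin{theorem}\label{trand} Let $H$ be locally H\"older continuous (for instance, convex). Let $(\lambda_j)$ be a sequence in $\C^n$ such that, for some $s,C>0$,
\begin{equation}\label{disc}
\#\{j:\lambda_j\in Q\}\ge\mu(Q)-Cr^{n\rho-s}
\end{equation}
for all $r\ge1$ and all half-open coordinate cubes $Q\subset B_r$ with vertices in $\Z^{2n}$. Let $\xi_j$ be independent and uniformly distributed in $B_{\eps_j}$, where $(2+|\lambda_j|)^{-L}\le\eps_j\le1$ for some $L$. Then $\{\lambda_j+\xi_j\}$ is almost surely an ES for $E_{<H}$.
\end{theorem}

\noindent{\bf Remark 1}. A Poisson process of intensity $\mu$ almost surely satisfies (\ref{disc}) with $s=n\rho/3$, by Chernoff's bound and the Borel--Cantelli lemma. So, Theorem \ref{trand} gives a direct construction of optimal exponents for every $D$.

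\medskip\noindent{\bf Remark 2}. The boundedness of $D$ is used throughout. We do not treat unbounded convex domains.

\section{Auxiliary Results}

\noindent{\bf 1}. Fix $A\ge1$ such that $h_2+\log^+|z|\le H(z)/2$ whenever $H(z)\ge A$. Fix $R\ge1$ with $\{H\le2A\}\subset B_R$. Let $\mathcal L$ be the class of psh functions $u\le\log^+|z|+O(1)$. If $u\in\mathcal L$ and $u\le H$ on $B_1$, then $u\le h_2+\log^+|z|$. Hence
\begin{equation}\label{lel}
u\le H/2\quad\mbox{on }\{H\ge A\}.
\end{equation}
Taking $u(z)=k^{-1}\log(|p(k^{1/\rho}z)|/\|p\|)$, we get

\begin{lemma}\label{lrange} If $p\in\PP_k$, $k\ge1$, and $H(z)\ge Ak$, then $|p(z)|\le\|p\|e^{H(z)/2}$.
\end{lemma}

The next lemma uses the classical device of summing a power series by means of a conformal map.

\begin{lemma}\label{lapp} For $0<a<1$ there are $C,\kappa>0$ with the following property. For every entire $F$ with $\|F\|_a<\infty$ and every $k$ there is $p\in\PP_k$ such that $\|F-p\|\le Ce^{-\kappa k}\|F\|_a$.
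\end{lemma}

\noindent{\bf Proof}. By continuity and homogeneity, $[0,1]$ has a bounded convex open neighborhood $U\subset\C$ such that $aH(sz)\le H(z)$ for all $s\in U$, $z\in\C^n$. Let $\psi$ map the unit disc conformally onto $U$ with $\psi(0)=0$, and let $\psi(\zeta_0)=1$. Write
$$F(\psi(\zeta)z)=\sum_{m\ge0} q_m(z)\zeta^m.$$
Since $\psi(0)=0$, we have $q_m\in\PP_m$. Cauchy's inequalities give $\|q_m\|\le\|F\|_a$. Take $p=\sum_{m\le k}q_m\zeta_0^m$. \hfill$\Box$

\begin{lemma}\label{lpeak} For $0<\theta'<\theta$ there is $C$ such that for every $z_0\in\C^n$ some entire function $g$ satisfies $\|g\|_\theta\le C$ and $g(z_0)=e^{\theta'H(z_0)}$.
\end{lemma}

\noindent{\bf Proof}. This is the H\"ormander--Bombieri construction. Fix $\theta'<\theta''<\theta$. Let $\chi$ be the translate to $z_0$ of a fixed smooth function supported in $B_1$ and equal to one near $0$. By \cite{ho}, Theorem 4.4.2, there is $v$ with $\bar\partial v=\bar\partial\chi$ and
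$$
\int\frac{|v|^2e^{-2\theta''H}}{|z-z_0|^{2n}(1+|z-z_0|^2)^2}\le\int\frac{|\bar\partial\chi|^2e^{-2\theta''H}}{|z-z_0|^{2n}}.
$$
Then $g_0=\chi-v$ is entire and $g_0(z_0)=1$. The mean value inequality gives
$$
|g_0(z)|\le C(2+|z-z_0|)^{n+2}e^{\theta''(H^+(z)-H^-(z_0))},
$$
where $H^+(z)$ and $H^-(z)$ are the maximum and minimum of $H$ on $z+B_1$. Since $H^\pm\sim H$ at infinity, we may take $g=e^{\theta'H(z_0)}g_0$. \hfill$\Box$

\medskip
A set $Y$ of $N_k$ points with $W(Y)=W_k(\C^n)$ is called a {\it Fekete set} of order $k$. Such sets exist, and lie in $\{H\le Ak\}$ by Lemma \ref{lrange}. The following lemma shows that a single polynomial which is small on $\La$ forces a large loss in the determinant.

\begin{lemma}\label{ldim} Suppose that $\La$ does not satisfy (iii). Then there are $c>0$ and infinitely many $l$ such that
$$W(X)\le e^{-cl^{n+1}}W_l(\C^n)$$
for every set $X$ of $N_l$ points with $\#(X\setminus\La)\le cl^n$.
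\end{lemma}

\noindent{\bf Proof}. There is $\delta\in(0,1/8]$ such that for infinitely many $k$ some $p\in\PP_k$ satisfies
\begin{equation}\label{bad}
\|p\|=1,\qquad \|p\|_\La\le e^{-4\delta k}.
\end{equation}
Put $r=k^{1/\rho}$. By Lemma \ref{lrange}, $|p(z_0)|=e^{H(z_0)}$ for some $z_0\in B_{Rr}$. Choose $\gamma>0$, independent of $k$, so that $H\le H(z_0)+\delta k$ on $B':=z_0+B_{\gamma r}$.

Consider $q\in\PP_m$, $m\geq1$, normalized by $\max_{B_{Rr}}|q|=1$. The psh functions $m^{-1}\log|q(rz)|$ are at most $\log^+|z|$ and vanish somewhere in $B_R$. So they form a bounded family in $L^1_{loc}$. Hence the mean of $\log|q|$ over $B'$ is at least $-Cm$, with $C\ge1$ independent of $q,m,k$. Take $m=\lfloor\delta k/C\rfloor$ and $l=k+m\le2k$. Averaging $\log|p|+\log|q|-H$ over $B'$, we get $\|pq\|\ge e^{-2\delta k}$. Using (\ref{bad}) inside $B_{Rr}$ and Lemma \ref{lrange} outside, we obtain
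\begin{equation}\label{pq}
\|pq\|_\La\le e^{-2\delta k}\|pq\|\quad\mbox{for all } q\in\PP_m.
\end{equation}
If $c$ is small and $k$ is large, the products $pq$ which vanish on $X\setminus\La$ form a space $Z$ of dimension at least $N_m/2$.

Let $N=N_l$, let $X=\{x_i\}$, and let $\{y_i\}$ be a Fekete set of order $l$. Consider the linear map $S$ of $\C^N$ which takes $v=(P(y_i)e^{-H(y_i)})$ to $(P(x_i)e^{-H(x_i)})$, $P\in\PP_l$. Then $|\det S|=W(X)/W_l(\C^n)$. Cramer's rule and the extremality of $\{y_i\}$ give $\|P\|\le\sum|v_i|\le\sqrt N|v|$. So $|Sv|\le N|v|$ for all $v$, and by (\ref{pq}), $|Sv|\le Ne^{-2\delta k}|v|$ when $P\in Z$. Multiplying the singular values of $S$, we find
$$|\det S|\le N^Ne^{-\delta kN_m}.$$
It remains to note that $N\log N=o(l^{n+1})$, while $kN_m\asymp l^{n+1}$. \hfill$\Box$

\medskip\noindent{\bf 2}. We now recall some weighted pluripotential theory. Set
$$
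V:=\sup\{u\in\mathcal L:u\le H\},\qquad\nu:=\frac1{n!}(dd^cV)^n .
$$
By (\ref{lel}), it is enough to require $u\le H$ on $B_R$. So $V$ is the extremal function of the ball $B_R$ with weight $H$. It is psh, $0\le V\le H$, and $n!\,\nu$ is a probability measure carried by $B_R\cap\{V=H\}$, see \cite{bbw}. For a finite set $X$ write
$$[X]_r:=r^{-n\rho}\sum_{x\in X}\delta_{x/r}.$$
The dilation $z\mapsto k^{1/\rho}z$ turns $H$ into $kH$. After this change of variable, the two results we need read as follows.

\begin{proposition}[\cite{bbw}, Theorem C and the comments after it]\label{pbbw} Let $X_k\subset B_{Rk^{1/\rho}}$ be sets of $N_k$ points with $\log W(X_k)=\log W_k(\C^n)-o(k^{n+1})$. Then $[X_k]_{k^{1/\rho}}\to\nu$ weakly.
\end{proposition}

\begin{proposition}[\cite{dmn}, Corollary 1.6]\label{pdmn} Let $H$ be locally H\"older continuous, and let $Y_k$ be Fekete sets of order $k$. Then the Kantorovich distance between $n!\,\nu$ and the uniform probability measure on $k^{-1/\rho}Y_k$ is $O(k^{-c})$ for some $c>0$.
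\end{proposition}

For $M>0$ put $\nu_M(E):=M^n\nu(M^{-1/\rho}E)$.

\begin{lemma}\label{lnu} We have $\nu_M\le\mu$ for all $M$, and $\nu_M\to\mu$ weakly as $M\to\infty$.
\end{lemma}

\noindent{\bf Proof}. We use two facts from Bedford--Taylor theory (see \cite{gz}, Ch. 3). On locally bounded psh functions, $(dd^c\,\cdot)^n$ is continuous under monotone limits, and $(dd^c\max(u,v))^n=(dd^cu)^n$ on $\{u>v\}$.

The set $\{V+\eps>H\}$ carries $\nu$, so $(dd^c\max(V+\eps,H))^n\ge n!\,\nu$. Letting $\eps\to0$ gives $\nu\le\mu$. By homogeneity, $\nu_M\le\mu$.

Next, $n!\,\nu_M=(dd^cV_M)^n$, where $V_M(z)=MV(M^{-1/\rho}z)$ is the largest minorant of $H$ in $M\mathcal L$. These functions increase with $M$, so it suffices to show that $V_M(z_0)\to H(z_0)$ for each $z_0$. Fix a small $\eps>0$. For $s>0$, Lemmas \ref{lpeak} and \ref{lapp} give a polynomial $p$ with
$$\|p\|\le C,\qquad |p(sz_0)|\ge e^{(1-\eps)H(sz_0)},$$
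where $C$ does not depend on $s$. For large $M$ we have $V_M(z)\ge s^{-\rho}\log(|p(sz)|/C)$. So $\lim V_M(z_0)\ge(1-\eps)H(z_0)-s^{-\rho}\log C$. Let $s\to\infty$ and $\eps\to0$. \hfill$\Box$

\section{Proof of Theorem \ref{teq}}

\noindent{\bf (i)$\Rightarrow$(ii)}. Let $0<a<b<b'<1$. By (i), every $f\in E_{<H}$ with $\|f\|_{a,\La}<\infty$ has $\|f\|_b<\infty$. These functions form a Banach space under the norm $\|f\|_{b'}+\|f\|_{a,\La}$. The closed graph theorem gives
\begin{equation}\label{cg}
\|f\|_b\le C(\|f\|_{b'}+\|f\|_{a,\La}).
\end{equation}
By Montel's theorem, the ball $\{\|f\|_b\le1\}$ is compact in the norm $\|\cdot\|_{b'}$. Hence, by (\ref{cg}), the functions in $E_{<H}$ which vanish on $\La$ form a finite-dimensional space. This space is invariant under multiplication by polynomials, so it is trivial.

Suppose that $\|f_j\|_b=1$ and $\|f_j\|_{a,\La}\to0$. A subsequence converges in $\|\cdot\|_{b'}$ to a function which vanishes on $\La$, that is, to zero. This contradicts (\ref{cg}), and (\ref{ss}) follows.

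\medskip\noindent{\bf (ii)$\Rightarrow$(iii)}. If (iii) fails, take $p$ as in (\ref{bad}) and put $a=1-\delta/A$. Using (\ref{bad}) on $\{H\le Ak\}$ and Lemma \ref{lrange} elsewhere, we get $\|p\|_{a,\La}\le e^{-3\delta k}$. Since $\|p\|_b\ge1$ for every $b<1$, no inequality (\ref{ss}) is possible.

\medskip\noindent{\bf (iii)$\Rightarrow$(i)}. Suppose that $\tau(f,\La)<a<\tau:=\tau(f)<1$. We will turn $f$ into polynomials which violate (iii).

Put $\beta=h_2/(\rho h_1)$. For $z_0\ne0$ set $t=H(z_0)$ and $\ell(z)=z\cdot\bar z_0/|z_0|^2$. Then $\ell(z_0)=1$ and $|\ell|^\rho\le\rho\beta H/t$. Hence there is $\gamma>0$, independent of $z_0$, such that
\begin{equation}\label{ell}
\log|\ell|\le\beta H/t\ \mbox{ on }\C^n,\qquad \log|\ell|\le-(\beta+5)\ \mbox{ on }\{H\le\gamma t\}.
\end{equation}
Fix $\eps\in(0,\tau)$ so small that
$$
\theta:=1-\tau-(\beta+2)\eps>\eps,\qquad(\beta+5)\eps\le(\tau-a)\gamma.
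$$
We have $\|f\|_{\tau+\eps}<\infty$, and $|f(z_0)|\ge e^{(\tau-\eps)t}$ for some points $z_0$ with arbitrarily large $t$. Take such a point; the constants below do not depend on it. Lemma \ref{lpeak} gives $g$ with $\|g\|_\theta\le C$ and $g(z_0)=e^{(\theta-\eps)t}$. Set
$$F:=f\,g\,\ell^{\lfloor\eps t\rfloor}.$$
By (\ref{ell}) and the choice of $\theta$,
$$
\|F\|_{1-\eps}\le C,\qquad\|F\|\ge|F(z_0)|e^{-t}\ge e^{-(\beta+4)\eps t}.
$$
On $\{H\le\gamma t\}$ the second inequality in (\ref{ell}) gives $|F|e^{-H}\le Ce^{-(\beta+5)\eps t}$. On the rest of $\La$ we have
$$
|F|e^{-H}\le Ce^{(a+\theta+\beta\eps-1)H}\le Ce^{-(\tau-a)\gamma t}.
$$
Thus $\|F\|_\La\le Ce^{-(\beta+5)\eps t}$. By Lemma \ref{lapp}, there is $p\in\PP_k$ with
$$k=\lceil(\beta+5)\eps t/\kappa\rceil,\qquad \|F-p\|\le Ce^{-(\beta+5)\eps t}.$$
For large $t$ this gives $K_k(\La)\ge e^{\eps t}/C$. Since $k\asymp t$, (iii) fails.

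\medskip\noindent{\bf (iii)$\Leftrightarrow$(iv)}. The determinant belongs to $\PP_k$ as a function of each point. Treating the points one at a time, we get the familiar bound (compare \cite{bbcl})
$$W_k(\La)\le W_k(\C^n)\le K_k(\La)^{N_k}W_k(\La).$$
So (iii) implies (iv). The converse follows from Lemma \ref{ldim}.

\medskip\noindent{\bf (ii)$\Leftrightarrow$(v)}. For $a<1$, the set $a\overline D$ lies in the convex hull of finitely many points of $D$. So a Dirichlet series converges absolutely in $D$ exactly when $\sum|c_\lambda|e^{aH(\lambda)}<\infty$ for all $a<1$. Such families $(c_\lambda)$ form a Fr\'echet space. Summation is a continuous operator $T$ from it to the space $\mathcal O(D)$ of holomorphic functions.

An operator between Fr\'echet spaces is onto if and only if the preimages of bounded sets under its adjoint are bounded (\cite{mv}, 26.1). By the Ehrenpreis--Martineau theorem (see \cite{ho}, Sec. 4.5), the Laplace transform identifies $\mathcal O(D)'$ with $E_{<H}$. The bounded sets correspond to the sets bounded in one of the norms $\|\cdot\|_b$, $b<1$. The adjoint of $T$ is the restriction to $\La$, and the bounded sets in its target space are those bounded in one of the norms $\|\cdot\|_{a,\La}$, $a<1$. Hence $T$ is onto if and only if (ii) holds. \hfill$\Box$

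\section{Proofs of Theorems \ref{tden} and \ref{tplane}}

\subsection{Proof of Theorem \ref{tden}}

Let $\La$ be an ES. The numbers $K_k=K_k(\La)$ are non-decreasing, and by (iii) they are finite.

\medskip\noindent{\bf 1}. We choose points $\lambda_j\in\La$ by Leja's greedy procedure. Given $\lambda_1,\dots,\lambda_{j-1}$, let $p_j$ be the polynomial of the form $e_j+\sum_{i<j}c_ie_i$ which vanishes at these points. Choose $\lambda_j\in\La$ with $|p_j(\lambda_j)|e^{-H(\lambda_j)}\ge\|p_j\|_\La/2>0$. The matrix $(p_i(\lambda_m))_{i,m\le j}$ is triangular and invertible, so the procedure continues. We have
\begin{equation}\label{leja}
\|p_j\|\le2K_k|p_j(\lambda_j)|e^{-H(\lambda_j)},\qquad j\le N_k.
\end{equation}

Put $X_k=\{\lambda_1,\dots,\lambda_{N_k}\}$. Replacing $e_j$ by $p_j$ does not change the determinants. Therefore,
\begin{equation}\label{af}
W_k(\C^n)\le N_k!\prod_{j\le N_k}\|p_j\|\le N_k!\,(2K_k)^{N_k}W(X_k)=e^{o(k^{n+1})}W(X_k).
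\end{equation}
By (\ref{leja}) and Lemma \ref{lrange}, $X_k\subset\{H\le Ak\}$ for large $k$. So Proposition \ref{pbbw} applies. For every fixed $M$ it gives
\begin{equation}\label{conv}
[X_{\lceil Mr^\rho\rceil}]_r\to\nu_M,\qquad r\to\infty.
\end{equation}
Hence $\liminf r^{-n\rho}\#(\La\cap rU)\ge\nu_M(U)$ for every open $U$. Letting $M\to\infty$ and using Lemma \ref{lnu}, we see that $\La$ has density at least $\mu$.

\medskip\noindent{\bf 2}. Recall that $\nu_M\le\mu$. In view of (\ref{conv}) and (iii), we may let $M$ increase to infinity with $r$ so slowly that the non-decreasing function $k(r)=\lceil M(r)r^\rho\rceil$ satisfies
\begin{equation}\label{slow}
\#(X_{k(r)}\cap B_r)\le(1+o(1))\mu(B_r),\qquad\log K_{k(r)}=o(r^\rho).
\end{equation}
We discard the points which were chosen too late for their size:
$$
\La^*:=\{\lambda_j:\lambda_j\in X_{k(|\lambda_j|)}\}.
$$
Then $\La^*\cap B_r\subset X_{k(r)}$.

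Fix $\eps>0$. For large $k$ we have $k(\eps k^{1/\rho})\ge k$, and so $X_k\setminus\La^*\subset B_{\eps k^{1/\rho}}$. By Proposition \ref{pbbw},
$$\limsup_{k\to\infty}k^{-n}\#(X_k\setminus\La^*)\le\nu(B_\eps)\le\eps^{n\rho}\mu(B_1).$$
Thus $\#(X_k\setminus\La^*)=o(k^n)$. Now (\ref{af}) and Lemma \ref{ldim}, applied to $\La^*$, show that $\La^*$ satisfies (iii). So it is an ES. By Step 1 its density is at least $\mu$, and by (\ref{slow}) it has density $\mu$. \hfill$\Box$

\subsection{Proof of Theorem \ref{tplane}}

(i) Let $\La\subset\C$ be an ES. We check that the set $\La^*$ constructed above is weakly separated. Here $p_j(z)=\prod_{i<j}(z-\lambda_i)$. Let $\lambda_j\in\La^*\cap B_r$ and $\eps<1$. Jensen's formula in the disc $|z-\lambda_j|\le\eps r$ and (\ref{leja}) give
$$
\sum_{i<j}\log^+\frac{\eps r}{|\lambda_j-\lambda_i|}\le\log(2K_{k(r)})+\omega(\eps)r^\rho,
$$
where $\omega$ is the modulus of continuity of $H$ on $B_2$. Summing over the $O(r^\rho)$ points $\lambda_j$ and using (\ref{slow}), we get (\ref{sep}).

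\medskip
(ii) Let $\La$ be weakly separated, of density at least $\mu$. Put $r=k^{1/\rho}$ and fix $R'>R$ such that the open disc of radius $R'$ has $\mu$-measure greater than one. There are sets $X_k\subset\La\cap B_{R'r}$ of $k+1$ points with $[X_k]_r\to\nu$. Indeed, cover $B_R$, up to a $\mu$-null set, by finitely many disjoint open squares $Q$ of small side $\eta$. Since $\nu\le\mu$, for large $k$ we can take $\lfloor(1-\eta)k\nu(Q)\rfloor$ points from each $\La\cap rQ$. Take the missing points anywhere in $\La\cap B_{R'r}$, and let $\eta\to0$ slowly.

Set
$$
I_\eps(m):=\frac12\iint\log\max(|z-w|,\eps)\,dm(z)\,dm(w)-\int H\,dm.
$$
By Vandermonde's formula, every set $X$ of $k+1$ points satisfies
$$
\log W(X)=k^2I_\eps([X]_r)-\frac12\sum_{x,x'\in X,\ x\ne x'}\log^+\frac{\eps r}{|x-x'|}+C(k,\eps),
$$
where the last term does not depend on $X$. Apply this to $X_k$ and to a Fekete set $Y_k$. By Proposition \ref{pbbw}, both $I_\eps([X_k]_r)$ and $I_\eps([Y_k]_r)$ tend to $I_\eps(\nu)$. So
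$$
\limsup_{k\to\infty}\frac1{k^2}\log\frac{W(Y_k)}{W(X_k)}\le\limsup_{k\to\infty}\frac1{2k^2}\sum_{x,x'\in X_k,\ x\ne x'}\log^+\frac{\eps r}{|x-x'|}.
$$
By (\ref{sep}), the right side tends to zero with $\eps$. Hence $\La$, and every larger set, satisfies (\ref{det}). \hfill$\Box$

\section{Proof of Theorem \ref{trand}}

We verify (\ref{det}). Let $k$ be large, $r=k^{1/\rho}$ and $N=N_k$. The positive constants $c,C$ do not depend on $k$ and may change from line to line.

\medskip\noindent{\bf 1}. First we select terms of the sequence which are close to a Fekete set. Fix $\kappa\in(0,1)$ with $2n\kappa<\min(s,\rho)$. Tile $\C^n$ by half-open integer cubes $Q$ of side $\lceil r^{1-\kappa}\rceil$. Only $O(r^{2n\kappa})$ of them meet $B_{Rr}$. Since $\mu(Q)\ge k^n\nu(Q/r)$, condition (\ref{disc}) allows us to select from each of these cubes a number of terms between
$$k^n\nu(Q/r)-Cr^{n\rho-s}-1\quad\mbox{and}\quad k^n\nu(Q/r).$$
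Their total is at most $k^n/n!\le N$, and falls short of $N$ by $O(k^{n-c})$. By (\ref{disc}), the missing terms can be found in $B_{Cr}$.

Denote the selected terms by $\lambda_{j_1},\dots,\lambda_{j_N}$, and put $x_i=\lambda_{j_i}/r$ and $\eta_i=\eps_{j_i}/r$. Then $k^{-C}\le\eta_i\le1/r$. The Kantorovich distance from $N^{-1}\sum\delta_{x_i}$ to $n!\,\nu$ is $O(k^{-c})$. By Proposition \ref{pdmn} and Birkhoff's theorem on doubly stochastic matrices, a Fekete set $\{ry_1,\dots,ry_N\}$ can be numbered so that
$$
\frac1N\sum_i d_i=O(k^{-c}),\qquad d_i:=|x_i-y_i|+\eta_i.
$$

Let $G$ be the set of $w\in(\C^n)^N$ with $|w_i-x_i|\le12d_i$ for all $i$. The H\"older continuity of $H$ and Jensen's inequality give
$$
k\sum_i|H(w_i)-H(y_i)|\le T:=Ck^{n+1-c},\qquad w\in G.
$$
Consider the polynomial $\Phi(w)=\det(e_i(w_j))/\det(e_i(y_j))$. We have $\Phi(y)=1$, and
\begin{equation}\label{phi}
\log|\Phi(w)|-T\le\log\frac{W(rw)}{W_k(\C^n)}\le0,\qquad w\in G.
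\end{equation}
In particular, $\log|\Phi|\le T$ on $G$.

\medskip\noindent{\bf 2}. The random point $w$ with $w_i=(\lambda_{j_i}+\xi_{j_i})/r$ is uniformly distributed in the convex body $\Omega=\{w:|w_i-x_i|\le\eta_i\mbox{ for all }i\}$. We find one point of $\Omega$ where $\Phi$ is not too small.

Take $S=C\log k$ such that $e^{-S}|y_i-x_i|<\eta_i$ for all $i$. The function $\zeta\mapsto\Phi(x+\zeta(y-x))$ equals one at $\zeta=1$ and is bounded by $e^T$ for $|\zeta|\le e$. Apply Hadamard's three circles theorem with radii $e^{-S}$, $1$ and $e$. It gives an interior point $w^0$ of $\Omega$ with
$$\log|\Phi(w^0)|\ge-ST.$$

\noindent{\bf 3}. We pass from $w^0$ to most of $\Omega$ along rays, as in the Brudnyi--Ganzburg proof of the multivariate Remez inequality. Recall Cartan's estimate (\cite{lv}, Lec. 11): if $\varphi$ is holomorphic for $|\zeta|\le2e$, $\varphi(0)=1$, $\log|\varphi|\le M$ and $0<\eta<1/2$, then
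$$\log|\varphi(\zeta)|\ge-CM\log(1/\eta)$$
in the unit disc, outside discs whose radii sum to at most $\eta$.

For $w^1\in\partial\Omega$ and $|\zeta|\le2e$, the point $w^0+\zeta(w^1-w^0)$ lies in $G$, because $1+4e<12$. Apply the estimate to
$$\varphi(\zeta)=\frac{\Phi(w^0+\zeta(w^1-w^0))}{\Phi(w^0)},\qquad M=(1+S)T,\qquad\eta=k^{-n-2}.$$
We obtain
\begin{equation}\label{low}
\log|\Phi(w^0+\zeta(w^1-w^0))|\ge-CT\log^2k
\end{equation}
for all $\zeta\in[0,1]$ outside a set of length at most $2k^{-n-2}$.

A uniform random point of $\Omega$ has the form $w^0+\zeta(w^1-w^0)$, where $w^1\in\partial\Omega$, and $\zeta\in[0,1]$ is independent of $w^1$ and has density $2nN\zeta^{2nN-1}\le2nN$. So (\ref{low}) fails with probability $O(k^{-2})$. By (\ref{phi}) and the Borel--Cantelli lemma, almost surely
$$
\log\frac{W_k(\{\lambda_j+\xi_j\})}{W_k(\C^n)}\ge-Ck^{n+1-c}\log^2k
$$
for all large $k$. This gives (\ref{det}), and Theorem \ref{tmain} completes the proof. \hfill$\Box$

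\begin{thebibliography}{99}

\bibitem{ab1} A. V. Abanin, Certain criteria for weak sufficiency, Mat. Zametki 40 (1986), no. 4.

\bibitem{ab2} A. V. Abanin, Geometric criteria for the representation of analytic functions by series of generalized exponentials, Dokl. Akad. Nauk 323 (1992), no. 5.

\bibitem{av} A. V. Abanin and V. A. Varziev, Sufficient sets in weighted Fr\'echet spaces of entire functions, Siberian Math. J. 54 (2013), 575--587.

\bibitem{bbw} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, Acta Math. 207 (2011), 1--27.

\bibitem{bu} N. Blank and A. Ulanovskii, On Cartwright's theorem, arXiv preprint, 2016.

\bibitem{bbcl} T. Bloom, L. Bos, C. Christensen and N. Levenberg, Polynomial interpolation of holomorphic functions in $\C$ and $\C^n$, Rocky Mountain J. Math. 22 (1992), 441--470.

\bibitem{dmn} T.-C. Dinh, X. Ma and V.-A. Nguy\^en, Equidistribution speed for Fekete points associated with an ample line bundle, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 545--578.

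\bibitem{eh} L. Ehrenpreis, Fourier Analysis in Several Complex Variables, Wiley, 1970.

\bibitem{gz} V. Guedj and A. Zeriahi, Degenerate Complex Monge--Amp\`ere Equations, EMS, 2017.

\bibitem{ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{iy} V. Ganapathy Iyer, On effective sets of points in relation to integral functions, Trans. Amer. Math. Soc. 42 (1937), 358--365.

\bibitem{ka} B. Ya. Kazarnovskii, On the zeros of exponential sums, Soviet Math. Dokl. 23 (1981), 347--351.

\bibitem{ko} Yu. F. Korobeinik, Representing systems, Uspekhi Mat. Nauk 36 (1981), no. 1, 73--126.

\bibitem{le} A. F. Leont'ev, Series of Exponentials (in Russian), Nauka, 1976.

\bibitem{lv} B. Ya. Levin, Lectures on Entire Functions, AMS, 1996.

\bibitem{mv} R. Meise and D. Vogt, Introduction to Functional Analysis, Oxford University Press, 1997.

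\bibitem{sc} D. M. Schneider, Sufficient sets for some spaces of entire functions, Trans. Amer. Math. Soc. 197 (1974), 161--180.

\bibitem{se} A. B. Sekerin, On sufficient sets in spaces of entire functions of several variables, Math. USSR-Sb. 64 (1989), 263--276.

\end{thebibliography}
\end{document}
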